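\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\expm}{\exp^{\ast}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dif}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\li}{li}

\begin{document}

\title{The exact order of oscillation of Beurling integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to a constant factor, how far the integer counting function of a Beurling number system with $\pi(x)=\Li(x)+O(\Delta(x))$ can deviate from its main term. Here $\Delta$ is any regular remainder, from $\Delta=1$ up to the limit set by Diamond's $L^1$ condition. One always has $N(x)=\rho x+O(R(x))$, where $R$ is an explicit integral of $\Delta$ against the Dickman function, and there is a discrete system with $N(x)=\rho x+\Omega_\pm(R(x))$. For $\Delta(x)=\sqrt x$, where the Riemann hypothesis holds,
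\[
R(x)=x\exp\Bigl(-\sqrt{\log x\,\bigl(\log\log x+\log\log\log x-2-2\log2+o(1)\bigr)}\Bigr),
\]
and our example attains this order with both signs in every interval $[X,3X]$ with $X$ large.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{BDV20}, F.~Broucke, G.~Debruyne, and J.~Vindas showed that very regular Beurling primes can generate quite irregular integers. A Beurling number system \cite{Beurling,DZ} consists of an unbounded real sequence $1<p_1\le p_2\le\dots$ of primes, together with all their finite products (including $1$), which are called integers and are counted with multiplicity. Let $\pi$ and $N$ be the two counting functions and let $\Pi(x)=\sum_{m\ge1}\pi(x^{1/m})/m$. We put $\Li(x)=\int_2^x\dif u/\log u$ for $x\ge2$ and $\Li(x)=0$ for $x<2$, and write $\log_k$ for the $k$-fold iterated logarithm. The system of \cite{BDV20} satisfies $\pi(x)=\Li(x)+O(\sqrt x)$, hence the Riemann hypothesis, and
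\begin{equation}\label{eq:old}
N(x)=\rho x+\Omega_\pm\bigl(x\exp(-c\sqrt{\log x\log_2x})\bigr)\qquad\text{for every }c>2\sqrt2,
\end{equation}
with $\rho>0$. An upper bound of the same shape, with a smaller constant, is due to T.~W.~Hilberdink and M.~L.~Lapidus \cite{HL}.

These results belong to a problem going back to P.~Malliavin \cite{Malliavin} and to P.~T.~Bateman and H.~G.~Diamond \cite{BD}: given that
\begin{equation}\label{eq:P}
\pi(x)=\Li(x)+O(\Delta(x)),
\end{equation}
how large can $N(x)-\rho x$ be? The sharpest answer we know of is in the sequel \cite{BDV24} to \cite{BDV20}. It concerns
\begin{equation}\label{eq:Mall}
\Delta(x)=x\exp(-c\log^\alpha x),\qquad 0<\alpha\le1,\quad c>0\quad(c\le1\text{ if }\alpha=1),
\end{equation}
with $\Pi$ in place of $\pi$, and the functions
\begin{equation}\label{eq:b}
x\exp\Bigl(-(c(\alpha+1))^{\frac1{\alpha+1}}(\log x\log_2x)^{\frac\alpha{\alpha+1}}\Bigl(1+b\,\frac{\log_3x}{\log_2x}\Bigr)\Bigr).
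\end{equation}
The method of Diamond \cite{D70} and M.~Balazard \cite{Balazard} bounds $N(x)-\rho x$ by \eqref{eq:b} with some real $b$. In the other direction, \cite{BDV24} constructs a system\footnote{For $\alpha=c=1$ its remainder for the primes is $O(\log_2x)$.} whose oscillation is at least \eqref{eq:b} for every $b>\alpha/(\alpha+1)$. This identifies the leading constant in the exponent; for instance, $2\sqrt2$ may be replaced by $1$ in \eqref{eq:old}. The two bounds still differ by a factor larger than any power of $\log x$.

In this work we close the gap up to a constant factor, and we do so for all regular remainders. Call a positive non-decreasing function $\Delta$ on $[1,\infty)$ \emph{admissible} if
\begin{enumerate}[label=(\alph*)]
\item\label{a} $\int_1^\infty\Delta(x)x^{-2}\dif x<\infty$;
\item\label{b} $x^{-1}\Delta(x)\log x$ is non-increasing for large $x$;
\item\label{c} $\log(x^2/\Delta(x^2))\ll\log(x/\Delta(x))$ for large $x$.
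\end{enumerate}
Condition \ref{a} is Diamond's criterion \cite{D77} for the existence of a density. The other two are regularity conditions, which follow from \ref{a} when $\Delta$ is a logarithmico-exponential function in the sense of Hardy.\footnote{In that case $x^{-1}\Delta(x)\log x$ and $\log(x/\Delta(x))/\log^2x$ are eventually positive and monotone, and both must tend to $0$.}

Let $D$ be the Dickman function, that is, the continuous function on $\R$ with $D(u)=1$ for all $u\le1$ (negative $u$ included) and $uD'(u)=-D(u-1)$ for $u>1$. Set
\begin{equation}\label{eq:R}
R(x)\coloneqq x\int_1^\infty\frac{\Delta(y)}{y^2}\,D\Bigl(\frac{\log x}{\log y}-1\Bigr)\dif y .
\end{equation}

\begin{theorem}\label{th:lower}
For every admissible $\Delta$ there is a Beurling number system that satisfies \eqref{eq:P} and
\[
N(x)=\rho x+\Omega_\pm(R(x))
\]
with density $\rho>0$. If $x^{-1}\Delta(x)\log^\gamma x$ is eventually non-increasing for some $\gamma>1$, then the system can be chosen such that, for some $c'>0$ and all large integers $k$,
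\begin{equation}\label{eq:everyk}
N(\e^k)\ge\rho\e^k+c'R(\e^k)\qquad\text{and}\qquad N(\e^k-)\le\rho\e^k-c'R(\e^k).
\end{equation}
\end{theorem}

No system oscillates more.

\begin{theorem}\label{th:upper}
Let $\Delta$ be admissible. Every Beurling number system that satisfies \eqref{eq:P} has a density $\rho>0$, and
\[
N(x)=\rho x+O(R(x)).
\]
If the remainder in \eqref{eq:P} is $o(\Delta(x))$, then this one is $o(R(x))$. Both assertions remain true with $\Pi$ in place of $\pi$.
\end{theorem}

For the remainders \eqref{eq:Mall} we show in Appendix \ref{app:R} that
\begin{equation}\label{eq:Rexplicit}
R(x)=x\exp\Bigl(-(c(\alpha+1))^{\frac1{\alpha+1}}\bigl(\log x\,(\log_2x+\log_3x+\kappa+o(1))\bigr)^{\frac\alpha{\alpha+1}}\Bigr),
\end{equation}
where
\[
\kappa=\frac{\log(c(\alpha+1))}{\alpha}-\Bigl(1+\frac1\alpha\Bigr)\Bigl(1+\log\Bigl(1+\frac1\alpha\Bigr)\Bigr).
\]
(Formulas for $\Delta$ are meant for large $x$. Changing $\Delta$ on a bounded interval multiplies $R$ by $1+o(1)$.) So $b=\alpha/(\alpha+1)$ is the threshold in \eqref{eq:b}. In the setting of \eqref{eq:old}, the maximal order of the error is
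\[
x\int_1^\infty D\Bigl(\frac{\log x}{\log y}-1\Bigr)\frac{\dif y}{y^{3/2}}
=x\exp\Bigl(-\sqrt{\log x\,(\log_2x+\log_3x-2-2\log2+o(1))}\Bigr).
\]
The examples of \cite{BDV20,BDV24} are shown to oscillate along a very sparse sequence, whereas \eqref{eq:everyk} applies at every scale. Our theorems also cover $\Delta=1$, the smallest remainder a discrete system can have, and $\Delta(x)=x/\log^\gamma x$ with $\gamma>1$, for which $R(x)\asymp x/\log^{\gamma-1}x$.

Our construction needs neither contour integration nor random primes. Condition \eqref{eq:P} leaves enough room to put all primes up to $Y$ on a geometric progression of ratio $\e^h$, with $h\asymp Y^{-1}\Delta(Y)\log Y$. All $Y$-smooth integers then lie on the same progression. They make up a proportion of about $D(\log x/\log Y)$ of the integers near $x$, so $N$ has jumps of size about $xhD(\log x/\log Y)$. With nested progressions this happens for all $Y$ at once. Most of the work goes into an approximate formula for $N(x)-\rho x$, valid for every system that satisfies \eqref{eq:P}. It gives Theorem \ref{th:upper}, and it also gives the sign of the error on either side of a jump.

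Several ingredients have earlier sources. We start from the convolution identity used in \cite{D70,Balazard} and in \cite[Appendix A]{BDV20}. Fourier methods related to ours were applied to Diamond's criterion by J.-P.~Kahane \cite{Kahane} and by Debruyne and Vindas \cite{DV}. Sorting integers by their largest prime factor, and Rankin's exponential weights, are standard tools for smooth numbers \cite[Chapter III.5]{Tenenbaum}. Large multiplicities are obtained from smooth numbers in the work of P.~Erd\H{o}s and C.~Pomerance on Euler's function (see \cite{Pomerance}). Integrals like \eqref{eq:R} occur in the evaluation by Erd\H{o}s, A.~Ivi\'c, and Pomerance \cite{EIP} of the sum of the reciprocals of the largest prime factors of the ordinary integers.

Section \ref{sec:setup} sets up the argument. The approximate formula and Theorem \ref{th:upper} are proved in Sections \ref{sec:smooth} and \ref{sec:remainder}, and Theorem \ref{th:lower} in Section \ref{sec:construction}. In Section \ref{sec:variants} we obtain the $\Omega_\pm$-estimate with multiplicatively independent primes, and we treat $\Pi$. Appendix \ref{app:c} shows that Theorem \ref{th:upper} is false without \ref{c}. We do not determine the best implied constants in the two theorems.

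\section{Setup and overview of the proofs}\label{sec:setup}

We work with the variable $v=\log x$. Measures live on $\R$, the symbol $*$ denotes additive convolution, $\delta_t$ is the unit mass at $t$, and $\expm(\nu)=\sum_{m\ge0}\nu^{*m}/m!$. A locally integrable function $F$ is identified with the measure $F(z)\dif z$. Functions of locally bounded variation are taken right continuous, and $\dif F$ is the derivative of such a function. We write $\|\nu\|$ for the total variation norm and put
\[
\|\nu\|_*\coloneqq\sup_{y\in\R}|\nu|([y,y+1]),\qquad\text{so that}\qquad\|\nu_1*\nu_2\|_*\le\|\nu_1\|\,\|\nu_2\|_* .
\]
Implied constants may depend on $\Delta$ and on the number system.

\subsection{The Dickman function and the remainder}
Put $\lambda(u)=-D'(u)/D(u)$ for $u>1$ and $\lambda(u)=0$ for $u\le1$. We use the following known facts; see \cite[Lemma 1 and its proof]{Hildebrand} and \cite[Chapter III.5]{Tenenbaum}. The function $D$ is positive and non-increasing, and $\lambda$ is non-decreasing. Thus $\log D$ is concave on $\R$, and $D(2u)\le D(u)^2$. As $u\to\infty$,
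\begin{equation}\label{eq:Dasymp}
\lambda(u)=\log(u\log u)+O(1),\qquad\log D(u)=-u(\log u+\log_2u-1+o(1)).
\end{equation}
Finally, with $\gamma_0$ Euler's constant, we have for $s>0$
\begin{equation}\label{eq:Laplace}
\begin{split}
\int_0^\infty D(u)\e^{-su}\dif u&=\frac1s\exp\Bigl(-\int_1^\infty\e^{-st}\frac{\dif t}t\Bigr),\\
\int_0^\infty D(u)\e^{su}\dif u&=\exp\Bigl(\gamma_0+\int_0^s\frac{\e^t-1}t\dif t\Bigr).
\end{split}
\end{equation}

Fix an admissible $\Delta$. After multiplying it by a constant we may assume $\Delta\ge1$. Set
\[
\omega(v)\coloneqq\e^{-v}\Delta(\e^v),\qquad\eps(v)\coloneqq v\omega(v),\qquad L(v)\coloneqq\log(1/\omega(v)).
\]
Then $\omega\in L^1(0,\infty)$ and $\omega(v+t)\ge\e^{-t}\omega(v)$ for $t\ge0$. For large $v$ the functions $\eps$ and $\omega$ are non-increasing, and
\begin{equation}\label{eq:L}
L(v)\le v,\qquad L(2v)\ll L(v),\qquad\eps(v)L(v)\to0 .
\end{equation}
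The last relation holds because $\eps(v)\log v\le2\int_{\sqrt v}^v\omega\to0$ and $L(v)=\log v+\log(1/\eps(v))$. We write
\[
r(v)\coloneqq\e^{-v}R(\e^v)=\int_0^v\omega(w)D(v/w-1)\dif w+\int_v^\infty\omega(w)\dif w\eqqcolon r_1(v)+r_2(v).
\]
For large $v$ and all $j\ge1$,
\begin{equation}\label{eq:rcompare}
v\omega(v)\le2r_1(v),\qquad\omega(j)D(v/j-1)\le\e\int_j^{j+1}\omega(w)D(v/w-1)\dif w .
\end{equation}

For large $v$, let $J=J(v)$ be the largest positive integer with $D(v/(4J))\le\omega(4J)^2$. Then $J\to\infty$ and $v/J\to\infty$ as $v\to\infty$. By \eqref{eq:rcompare},
\begin{equation}\label{eq:J}
D(v/J-1)\le D(v/(2J))\le\omega(4J)^2D(v/(4J))=o(r(v)).
\end{equation}
If $j\ge J$, the maximality of $J$ gives
\[
\log\frac1{D(v/(8j))}\le\log\frac1{D(v/(4j+4))}<2L(4j+4)\ll L(j).
\]
Hence, by \eqref{eq:Dasymp}, there is a constant $B$, depending only on $\Delta$, such that all pairs $(j,y)$ with $j\ge J(v)$ and $y\le v$ satisfy
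\begin{equation}\label{eq:moderate}
u^*\log(2u^*)\le BL(j),\qquad\text{where }u^*=\max(1,y/j).
\end{equation}
We call a pair of an integer $j$ and a real number $y$ \emph{moderate} if \eqref{eq:moderate} holds.

\subsection{Truncating the error in the primes}
Consider a number system that satisfies \eqref{eq:P}. Define
\begin{gather*}
a(z)\coloneqq\e^{-z}(\pi(\e^z)-\Li(\e^z)),\qquad\ell(z)\coloneqq\frac{\one_{[\log2,\infty)}(z)}z,\qquad g(z)\coloneqq\frac{1-\e^{-z}}z\one_{[0,\infty)}(z),\\
\mu\coloneqq\sum_pp^{-1}\delta_{\log p}=\ell+\dif a+a,\qquad\mu'\coloneqq\sum_p\sum_{m\ge2}\frac{\delta_{m\log p}}{mp^m},\qquad\sigma\coloneqq\mu'+\ell-g .
\end{gather*}
All of these are supported in $[0,\infty)$. We have $a\ll\omega$, and the measures $\e^{z/3}\mu'$ and $\e^{z/3}\sigma$ are finite. If \eqref{eq:P} is assumed for $\Pi$, we define $a$ by means of $\Pi$ and take $\mu=\e^{-z}\dif\Pi(\e^z)$ and $\mu'=0$. Everything up to and including Proposition \ref{prop:lattice} then applies unchanged.

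The Euler product reads $\e^{-z}\dif N(\e^z)=\expm(\mu+\mu')$. Convolving this measure with $\e^{-z}\one_{[0,\infty)}$ gives $\e^{-v}N(\e^v)$. The Laplace transform of $g$ is $\log(1+1/s)$, so $(\e^{-z}\one_{[0,\infty)})*\expm(g)=\one_{[0,\infty)}$. Therefore
\begin{equation}\label{eq:NM}
\e^{-v}N(\e^v)=M([0,v]),\qquad M\coloneqq\expm(\sigma+\dif a+a).
\end{equation}
We set
\[
\rho\coloneqq\exp\Bigl(\sigma(\R)+\int_0^\infty a\Bigr),\qquad f(v)\coloneqq\e^{-v}N(\e^v)-\rho .
\]

We now introduce the error $a$ one unit interval at a time. For integers $j\ge2$ and $w\in[j-1,j]$ put
\begin{gather*}
\chi_w\coloneqq\one_{(-\infty,j-1)}+(w-j+1)\one_{[j-1,j)},\qquad a_j\coloneqq a\one_{[j-1,j)},\\
M_w\coloneqq\expm(\sigma+\dif(\chi_wa)+\chi_wa),\qquad T_w(z)\coloneqq M_w((z,\infty)).
\end{gather*}
The measures $M_w$ are finite. For integers $n>v$ we have $M_n=M$ on $[0,v]$, whence
\begin{equation}\label{eq:fT}
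f(v)=\rho\Bigl(\exp\Bigl(-\int_n^\infty a\Bigr)-1\Bigr)-T_n(v).
\end{equation}
In particular $f(v)=-\lim_{n\to\infty}T_n(v)$. In the Banach algebra of finite measures, $\partial_wM_w=(\dif a_j+a_j)*M_w$ for $j-1<w<j$. Since $\dif a_j$ gives mass $-a_j(z)$ to $(z,\infty)$, we obtain for integers $n>J$
\begin{equation}\label{eq:exact}
-T_n(v)=-T_J(v)+\sum_{J<j\le n}\int_{j-1}^j\bigl(a_j*(M_w-T_w)\bigr)(v)\dif w .
\end{equation}
Both \eqref{eq:fT} and \eqref{eq:exact} hold for the left limits at $v$ as well, with $a_j$ replaced by $a_j^-(z)\coloneqq a_j(z-)$.

We shall compare $M_w$ with
\[
S_j\coloneqq\expm(\mu'+\one_{[0,j)}\mu)\qquad\text{and}\qquad n_w\coloneqq\expm(\mu'+\nu_w),
\]
where $\nu_w\coloneqq\chi_w\ell+\dif(\chi_wa)+\chi_wa$. The measure $\nu_w$ is a convex combination of $\nu_{j-1}$ and $\nu_j$, and
\begin{equation}\label{eq:nu}
\nu_j=\one_{[0,j)}\mu-a(j-)\delta_j .
\end{equation}
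Up to small corrections, $S_j$ and $n_w$ thus count the $\e^j$-smooth integers $m$ with weight $1/m$. By definition,
\begin{equation}\label{eq:MG}
M_w=n_w*\expm(-G_w),\qquad G_w\coloneqq g-(1-\chi_w)\ell .
\end{equation}

In Section \ref{sec:smooth} we show that $n_w$ gives mass of order $D(y/j)$ to $[y,y+1]$. In Section \ref{sec:remainder} we show that $M_w-T_w-n_w$ is a function whose size and variation on $[y,y+1]$ are $O(D(y/j))$. Taking $y=v-j$ in \eqref{eq:exact} then gives $f\ll r$. In the main example, $a_j$ oscillates rapidly, so it has negligible correlation with such a function. On the other hand, $a_j(v-\cdot)$ has constant sign on the lattice that carries almost all of $n_w$.

\section{The contribution from the smooth integers}\label{sec:smooth}

In this section and in Subsection \ref{sub:kernel}, the pair $(j,y)$ is moderate, $j$ is large, and $w\in[j-1,j]$. Limits refer to $j\to\infty$, and all estimates are uniform in $y$ and $w$. Put
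\[
u\coloneqq y/j,\qquad\beta\coloneqq\lambda(u)/j,\qquad\Phi\coloneqq\e^{\beta y}D(u).
\]
By \eqref{eq:Dasymp}, \eqref{eq:L}, and \eqref{eq:moderate},
\begin{equation}\label{eq:beta}
\e^{\beta j}\ll L(j)\le j,\qquad0\le\beta\ll(\log j)/j .
\end{equation}
The concavity of $\log D$ gives
\begin{equation}\label{eq:Phi}
\e^{\beta z}D(z/j)\le\Phi\quad\text{for all }z\in\R,\qquad\text{and in particular }\Phi\ge1 .
\end{equation}
A tilde denotes multiplication of a function or measure by $\e^{\beta z}$. This operation commutes with convolution and with $\expm$.

\subsection{The low frequencies}

\begin{lemma}\label{lem:tilt}
We have $\int_0^j\omega(z)(\e^{\beta z}-1)\dif z\to0$.
\end{lemma}
\begin{proof}
The range $z\le\sqrt j$ contributes $O(\beta\sqrt j)=o(1)$. Let $\sqrt j\le z\le j$ and $t=z/j$. By \eqref{eq:beta} and repeated use of $L(2v)\ll L(v)$, we have $\e^{\beta j}\le Ct^{-C}L(z)$ for a constant $C$. Hence
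\[
\e^{\beta z}\le(Ct^{-C})^tL(z)^t\le(1+O(\sqrt t))(1+tL(z))=1+O(\sqrt t\,L(z)).
\]
This range therefore contributes $\ll\int_{\sqrt j}^j\eps(z)L(z)(jz)^{-1/2}\dif z$, which tends to $0$ by \eqref{eq:L}.
\end{proof}

Let $\mathcal S_0$ be the space of real Schwartz functions $\psi$ whose Fourier transform $\widehat\psi(t)=\int\psi(z)\e^{-\mathrm{i}tz}\dif z$ has compact support.

\begin{lemma}\label{lem:low}
For each $\psi\in\mathcal S_0$, the functions $\psi*\widetilde M_w$ converge in $L^1(\R)$ to a function with integral $\rho\int\psi$.
\end{lemma}
\begin{proof}
Let $F(z)=\e^{\beta z}\chi_w(z)a(z)$. Then $\widetilde M_w=\expm(\widetilde\sigma+\dif F+(1-\beta)F)$. Choose $\vphi\in\mathcal S_0$ with $\widehat\vphi=1$ at $0$ and on the support of $\widehat\psi$. Comparing Fourier transforms, we see that
\[
\psi*\widetilde M_w=\psi*\expm\bigl(\widetilde\sigma+(\vphi'+(1-\beta)\vphi)*F\bigr).
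\]
We have $\|F-a\|\to0$ by Lemma \ref{lem:tilt}, and $\|\widetilde\sigma-\sigma\|\to0$ because $\beta\to0$. So the exponent converges in norm to $\sigma+(\vphi'+\vphi)*a$, whose total mass is $\log\rho$.
\end{proof}

\subsection{Smooth integers in a unit interval}

\begin{lemma}\label{lem:smooth}
We have $\|\widetilde n_w\|_*\ll\Phi$. Moreover, there is an absolute constant $c_0>0$ such that
\begin{equation}\label{eq:Slower}
S_j((y,y+1))\ge c_0\rho D(y/j)
\end{equation}
whenever $j$ and $y$ are both sufficiently large.
\end{lemma}
\begin{proof}
Let $D_j(z)=D(z/j)\one_{[0,\infty)}(z)$. The Laplace transform of $G_j$ is $\log(1+1/s)-\int_j^\infty\e^{-sz}\dif z/z$, so \eqref{eq:Laplace} gives $\expm(G_j)=\dif D_j+D_j$. It follows from \eqref{eq:nu} and \eqref{eq:MG} that, for $\psi\in\mathcal S_0$,
\[
\psi*\widetilde S_j=\Psi_j*\widetilde D_j,\qquad\Psi_j\coloneqq(\psi'+(1-\beta)\psi)*\widetilde M_j*\expm\bigl(a(j-)\e^{\beta j}\delta_j\bigr).
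\]
Here $a(j-)\e^{\beta j}\ll\omega(j)L(j)\to0$. By Lemma \ref{lem:low}, $\Psi_j$ converges in $L^1$ to a function with integral $\rho\int\psi$. Also $0\le\widetilde D_j\le\Phi$, by \eqref{eq:Phi}.

Taking $\psi\ge\one_{[-1,0]}$, we get $\|\widetilde S_j\|_*\ll\Phi$. By \eqref{eq:nu},
\[
|n_w|\le S_j*\expm\bigl(|a((j-1)-)|\delta_{j-1}+|a(j-)|\delta_j\bigr).
\]
The two atoms have mass $o(1)$ after multiplication by $\e^{\beta z}$, and the first assertion follows.

Now let $j$ and $y$ both tend to infinity. For fixed $z$,
\[
\frac{\widetilde D_j(y-z)}\Phi=\e^{-\beta z}\frac{D(u-z/j)}{D(u)}\to1,
\]
since $\lambda(u+1)\ll\log j$. By dominated convergence, $(\psi*\widetilde S_j)(y)=(\rho\int\psi+o(1))\Phi$. We apply this with a fixed $\psi\in\mathcal S_0$ such that $\psi\le\one_{(-1,0)}$ and $\int\psi>0$. For example, take a small positive multiple of $-z(z+1)\psi_0(C(z+1/2))^2$, where $\psi_0\in\mathcal S_0$ is nonzero and $C$ is large. We obtain
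\[
S_j((y,y+1))\ge\e^{-\beta(y+1)}(\psi*\widetilde S_j)(y)=\Bigl(\rho\int\psi+o(1)\Bigr)D(u).\qedhere
\]
\end{proof}

\section{The remainder: proof of Theorem \ref{th:upper}}\label{sec:remainder}

\subsection{The high frequencies}\label{sub:kernel}
The norm of $\expm(-\widetilde G_w)$ is in general unbounded, so we cannot take absolute values in \eqref{eq:MG}. However, only its low frequencies can be large, and at those frequencies Lemma \ref{lem:low} controls $\widetilde M_w$ directly.

\begin{lemma}\label{lem:kernel}
We have $M_w-T_w=n_w+b_w$, where $b_w$ is a function of locally bounded variation. With $I=[y,y+1]$,
\[
|n_w|(I)+\sup_I|b_w|+|\dif b_w|(I)+|T_w(y)|+|T_w(y-)|\ll D(y/j).
\]
\end{lemma}
\begin{proof}
We first check that $\|\dif\widetilde G_w\|\ll1$. Since $G_w$ is a convex combination of $G_{j-1}$ and $G_j$, it suffices to consider $G_i$ with $i\in\{j-1,j\}$. On $[0,i)$ we have $\widetilde G_i(z)=\int_0^1\e^{(\beta-t)z}\dif t$. This function is positive and convex, and its values at the two ends are $1$ and at most $\e^{\beta i}/i$, which is bounded by \eqref{eq:beta}. On $[i,\infty)$ the function $\widetilde G_i(z)=-\e^{(\beta-1)z}/z$ is monotone and bounded. This proves the claim.

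Fix $\psi,\vphi\in\mathcal S_0$ with $\int\psi=1$ and $\widehat\vphi=1$ on the support of $\widehat\psi$. The function $q=\widetilde G_w-\psi*\widetilde G_w$ satisfies
\[
\|q\|\le\|\dif\widetilde G_w\|\int|z\psi(z)|\dif z\ll1,\qquad\|\dif q\|\ll1 .
\]
Hence $\expm(-q)=\delta_0+q*Q$ for a measure $Q$ with $\|Q\|\ll1$. As $(1-\widehat\vphi)\widehat\psi=0$, we have
\[
(\delta_0-\vphi)*\expm(-\widetilde G_w)=(\delta_0-\vphi)*\expm(-q)=\delta_0+K,
\]
where the function $K=q*Q-\vphi-\vphi*q*Q$ satisfies $\|K\|+\|\dif K\|\ll1$. Convolving with $\widetilde n_w$ and using \eqref{eq:MG}, we find
\begin{equation}\label{eq:split}
\widetilde M_w=\widetilde n_w+U,\qquad U\coloneqq K*\widetilde n_w+\vphi*\widetilde M_w .
\end{equation}
Lemma \ref{lem:low} gives $\|\vphi*\widetilde M_w\|+\|\vphi'*\widetilde M_w\|\ll1\le\Phi$. Together with Lemma \ref{lem:smooth}, this yields $\|U\|_*+\|\dif U\|_*\ll\Phi$. Consequently $\sup|U|\ll\Phi$ and $\|\widetilde M_w\|_*\ll\Phi$.

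Next, $\widetilde T_w=k*\widetilde M_w$, where $k(z)=\e^{\beta z}\one_{(-\infty,0)}(z)$ satisfies $|k|\le1$ and $\|\dif k\|\le2$. With $H=\one_{[0,\infty)}$ we have $k-\vphi*k=(H-\vphi*H)*\dif k$, so
\[
\widetilde T_w=k*(\vphi*\widetilde M_w)+(H-\vphi*H)*\dif k*\widetilde M_w .
\]
Since $(H-\vphi*H)(z)\ll(1+z^2)^{-1}$, it follows that $\sup|\widetilde T_w|\ll1+\|\widetilde M_w\|_*\ll\Phi$.

We now take $b_w=\e^{-\beta z}U-T_w$. The stated bounds follow, because $\dif T_w=-M_w$ and $\e^{-\beta z}\Phi\le D(y/j)$ on $I$.
\end{proof}

\subsection{The approximate formula}
Put
\[
A_j\coloneqq\max_{j-1\le t\le j}\Bigl|\int_{j-1}^ta(z)\dif z\Bigr|\le\sup|a_j|\ll\omega(j).
\]

\begin{proposition}\label{prop:formula}
As $v\to\infty$, uniformly for integers $n>J=J(v)$,
\begin{equation}\label{eq:formula}
-T_n(v)=\sum_{J<j\le n}\Bigl(\int_{j-1}^j(a_j*n_w)(v)\dif w+O\bigl(A_jD(v/j-1)\bigr)\Bigr)+o(r(v)).
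\end{equation}
The same holds for $-T_n(v-)$, with $a_j^-$ in place of $a_j$. Furthermore,
\begin{equation}\label{eq:Tbound}
|T_n(v)|\ll\sum_{J<j\le n}D(v/j-1)\sup|a_j|+o(r(v)).
\end{equation}
\end{proposition}
\begin{proof}
We use \eqref{eq:exact}. The pair $(J,v)$ is moderate, so Lemma \ref{lem:kernel} and \eqref{eq:J} show that $T_J(v)$ and $T_J(v-)$ are $o(r(v))$. For $j>J$ we apply Lemma \ref{lem:kernel} to the moderate pair $(j,y)$ with $y=v-j$. Integration by parts gives
\[
(a_j*b_w)(v)=(a_j^-*b_w)(v)=\int_y^{y+1}a(v-z)b_w(z)\dif z\ll A_jD(v/j-1).
\]
This proves \eqref{eq:formula} and its analog for left limits. The bound \eqref{eq:Tbound} follows from $|(a_j*n_w)(v)|\le|n_w|([y,y+1])\sup|a_j|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:upper}]
Let $n\to\infty$ in \eqref{eq:Tbound}. By \eqref{eq:rcompare} we have $\sum_j\omega(j)D(v/j-1)\ll r(v)$, and so $f(v)\ll r(v)$. If $a=o(\omega)$, we get $f(v)=o(r(v))$, because $J\to\infty$. Finally, $r(v)\to0$ by dominated convergence, so $\rho$ is the density.
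\end{proof}

\section{The examples: proof of Theorem \ref{th:lower}}\label{sec:construction}

\subsection{Primes on nested lattices}
We first isolate the properties that give the main terms of \eqref{eq:formula} a common sign.

\begin{proposition}\label{prop:lattice}
Suppose that \eqref{eq:P} holds and that, for every large $j$, there is $h_j>0$ with $1/h_j\in\Z$ such that
\begin{enumerate}[label=(\Alph*)]
\item\label{A} $\log p\in h_j\Z$ for all primes $p\le\e^j$;
\item\label{B} $a(t)\ge\omega(j)$ for $t\in h_j\Z\cap[j-1,j)$, and $a(t-)\le-\omega(j)$ for $t\in h_j\Z\cap(j-1,j]$;
\item\label{C} $A_j=o(\omega(j))$.
\end{enumerate}
Then, with an absolute constant $c_1>0$, as $v\to\infty$ through the integers,
\[
f(v)\ge c_1\rho\,r_1(v)-o(r(v)),\qquad f(v-)\le-c_1\rho\,r_1(v)+o(r(v)).
\]
\end{proposition}
\begin{proof}
Let $j>J$, $y=v-j$, and $w\in[j-1,j]$. By \ref{B} and \eqref{eq:nu} we have $\nu_w\ge\one_{[0,j-1)}\mu$, so $n_w\ge S_{j-1}\ge0$.

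Let $\mu''$ be the part of $\mu'$ that comes from primes $p>\e^j$, and put $n_w'=\expm(\mu'-\mu''+\nu_w)$. Then $0\le n_w'\le n_w$, and $n_w'$ is carried by $h_j\Z$, by \ref{A}. Lemma \ref{lem:smooth} gives
\[
\|\widetilde n_w-\widetilde n_w'\|_*\le\|\widetilde n_w\|_*\bigl(\exp\|\widetilde\mu''\|-1\bigr)=o(\Phi).
\]
Hence $(n_w-n_w')([y,y+1])=o(D(y/j))$. Since $v\in h_j\Z$, property \ref{B} now yields
\begin{equation}\label{eq:sign}
\min\bigl\{(a_j*n_w)(v),\,-(a_j^-*n_w)(v)\bigr\}\ge\omega(j)S_{j-1}((y,y+1))-o\bigl(\omega(j)D(v/j-1)\bigr).
\end{equation}
We insert this in Proposition \ref{prop:formula} and let $n\to\infty$. By \ref{C} and \eqref{eq:rcompare}, the error terms add up to $o(r(v))$.

The pair $(j-1,y)$ is moderate, and $y/(j-1)\le v/(j-1)-1$. So, if $y_0$ is a sufficiently large fixed integer and $J<j\le v-y_0$, then \eqref{eq:Slower} gives
\[
\omega(j)S_{j-1}((y,y+1))\ge c_0\rho\,\omega(j)D\Bigl(\frac v{j-1}-1\Bigr)\ge\frac{c_0\rho}{\e^2}\int_{j-2}^{j-1}\omega(t)D(v/t-1)\dif t .
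\]
For larger $j$ the left-hand side is non-negative. Thus
\[
\min\{f(v),-f(v-)\}\ge\frac{c_0\rho}{\e^2}\int_{J-1}^{v-y_0-1}\omega(t)D(v/t-1)\dif t-o(r(v)).
\]
The integral differs from $r_1(v)$ by $O(D(v/J-1)+\omega(v))$, which is $o(r(v))$ by \eqref{eq:J} and \eqref{eq:rcompare}.
\end{proof}

The next lemma supplies such systems. We round a primitive of the desired counting function rather than the function itself. This makes the rounding errors cancel, which is needed when $\Delta$ is bounded.

\begin{lemma}\label{lem:round}
Let $\Delta$ be positive and non-decreasing, at least $1$ for large $x$, and subject to \ref{a} and \ref{b}. For large $j$ let $h_j$ be the power of $1/2$ with $20\eps(j)\le h_j<40\eps(j)$. Let $F$ be locally absolutely continuous on $[0,\infty)$, with $F'(z)\sim\e^z/z$. Then there is a number system satisfying \ref{A} for which $E(z)\coloneqq\pi(\e^z)-F(z)$ is $O(\Delta(\e^z))$ and, for large $j$,
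\begin{gather}
E(t)\ge2\Delta(\e^j),\qquad E((t+h_j)-)\le-2\Delta(\e^j)\qquad(t\in h_j\Z\cap[j-1,j)),\label{eq:Esign}\\
\int_{j-1}^t\e^{-z}E(z)\dif z\ll\eps(j)\omega(j)\qquad(j-1\le t\le j).\label{eq:Emean}
\end{gather}
\end{lemma}
\begin{proof}
Take a large integer $j_0$. Then $F(j_0)>0$, the sequence $(h_j)_{j>j_0}$ is non-increasing and at most $1$, and $\e^j/(3j)\le F'\le2\e^j/j$ on $[j-1,j]$ for $j>j_0$. Let $\Lambda(z)=\int_0^zF$. Set $\pi(\e^z)=0$ for $z<j_0$. For $j>j_0$, $h=h_j$, and $t\in h\Z\cap[j-1,j)$, set
\begin{equation}\label{eq:pi}
\pi(\e^z)\coloneqq\Bigl\lfloor\frac{\Lambda(t+h)}h\Bigr\rfloor-\Bigl\lfloor\frac{\Lambda(t)}h\Bigr\rfloor\qquad(t\le z<t+h).
\end{equation}
This integer differs by less than $1$ from the mean of $F$ over $[t,t+h]$. That mean exceeds $F(t)$, and falls short of $F(t+h)$, by at least $h\e^j/(6j)\ge3\Delta(\e^j)$. This proves \eqref{eq:Esign}. Also $|E(z)|\le1+2h\e^j/j\ll\Delta(\e^z)$.

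By \eqref{eq:Esign}, we have $\pi(\e^t-)<F(t)<\pi(\e^t)$ at every division point $t$. So $\pi$ is non-decreasing, and it is the counting function of a sequence of primes. Property \ref{A} holds because the lattices $h_j\Z$ are nested.

For $t\in h\Z\cap[j-1,j]$, the floors in \eqref{eq:pi} telescope and give $|\int_{j-1}^tE|\le h$. Hence $\int_{j-1}^tE\ll h\Delta(\e^j)$ for all $t\in[j-1,j]$. Integration by parts gives \eqref{eq:Emean}.
\end{proof}

\subsection{Conclusion of the proof}\label{sub:conclusion}
We distinguish two cases.

\emph{Case 1: $\limsup r_1(k)/r(k)>0$ as $k\to\infty$ through the integers.} Apply Lemma \ref{lem:round} with $F(z)=\Li(\e^z)$. The resulting system satisfies \eqref{eq:P} and \ref{A}--\ref{C}. Since $R$ is continuous, Proposition \ref{prop:lattice} gives $N(x)-\rho x=\Omega_\pm(R(x))$.

If $v^\gamma\omega(v)$ is eventually non-increasing for some $\gamma>1$, then $r_2(v)\ll v\omega(v)\ll r_1(v)$ by \eqref{eq:rcompare}. So we are in Case 1, with $r_1\asymp r$, and \eqref{eq:everyk} follows.

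\emph{Case 2: $r_1(k)=o(r(k))$.} For any system satisfying \eqref{eq:P}, the estimates \eqref{eq:Tbound} and \eqref{eq:rcompare} give $|T_{k+1}(k)|\ll r_1(k)+\omega(k)+o(r(k))=o(r(k))$. Then \eqref{eq:fT} shows that
\begin{equation}\label{eq:tail}
f(k)=-\rho\int_k^\infty a+o(r(k)).
\end{equation}
Choose large integers $k_0<k_1<\dots$ with $r_2(k_{i+1})\le r_2(k_i)/4$. Let $s$ be a Lipschitz function with $|s|\le1$ and $s=(-1)^i$ on $[k_i+1,k_{i+1}]$. For large $x$ the function $\Delta$ is non-decreasing and $\Delta(x)/x$ is non-increasing. So $\Delta$ is locally Lipschitz there, with $0\le\Delta'(x)\le\Delta(x)/x=o(1/\log x)$ almost everywhere. It follows that $\Li(x)+s(\log x)\Delta(x)$ is positive and increasing for $x\ge\e^{k_0}$. As in \cite{D70b}, we discretize by taking integer parts:
\[
\pi(x)\coloneqq\lfloor\Li(x)+s(\log x)\Delta(x)\rfloor\quad(x\ge\e^{k_0}),\qquad\pi(x)\coloneqq0\quad(x<\e^{k_0}).
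\]
Then \eqref{eq:P} holds, $a(z)=s(z)\omega(z)+O(\e^{-z})$, and
\[
(-1)^i\int_{k_i}^\infty a\ge r_2(k_i)-2r_2(k_{i+1})-O(\omega(k_i))\ge(\tfrac12-o(1))r(k_i).
\]
By \eqref{eq:tail}, $f=\Omega_\pm(r)$. The proof of Theorem \ref{th:lower} is complete.\qed

\section{Two variants of the examples}\label{sec:variants}

The primes of Lemma \ref{lem:round} have multiplicities. The $\Omega_\pm$-estimate can be obtained without them.

\begin{proposition}
In the first assertion of Theorem \ref{th:lower}, the primes can be taken multiplicatively independent, so that all the integers are distinct.
\end{proposition}
\begin{proof}
Let $(p_i)$ be the system of Subsection \ref{sub:conclusion}, and let $X=\prod_i[p_i,p_i+1]$, a compact metrizable space. Each point of $X$ is, after reordering, a prime system whose counting function lies between $\pi(x-1)$ and $\pi(x)$. So \eqref{eq:P} holds uniformly on $X$, and $\rho$ is continuous on $X$ by dominated convergence. Each nontrivial multiplicative relation defines a closed nowhere dense subset of $X$. The independent systems therefore form a dense $G_\delta$ set. In Case 2 any of them will do, since $\pi$ changes only by $O(1)$.

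In Case 1, consider the points of $X$ that differ from $(p_i)$ in finitely many coordinates, with dyadic rational logarithms in those coordinates. They are dense, and they satisfy \ref{A}--\ref{C}. By Proposition \ref{prop:lattice}, there is a single $c_2>0$ such that each of them satisfies each of the two inequalities $\pm(N(x)-\rho x)>c_2\rho R(x)$ for arbitrarily large $x$.

For a given sign and a given integer $n$, the set of points of $X$ for which the inequality holds at some $x>n$ is therefore dense. It is also open. Indeed, by right continuity we may take $x$ different from all the integers of the system, and then $N(x)$ is constant near that point of $X$. Baire's theorem finishes the proof.
\end{proof}

\begin{proposition}
If $\Delta(\sqrt x)\log_2x=o(\Delta(x))$, then Theorem \ref{th:lower} holds with $\Pi$ in place of $\pi$. This applies to all the remainders \eqref{eq:Mall} other than $\alpha=c=1$.
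\end{proposition}
\begin{proof}
Let $\li$ be the function that vanishes on $[1,2)$ and satisfies $\sum_{m\ge1}\li(x^{1/m})/m=\Li(x)$. M\"obius inversion shows that $\li(\e^z)$ is locally absolutely continuous, with derivative asymptotic to $\e^z/z$. Carry out the constructions of Subsection \ref{sub:conclusion} with $\li$ in place of $\Li$. Then
\[
\Pi(x)-\Li(x)=\sum_{m\le\log x/\log2}\frac{\pi(x^{1/m})-\li(x^{1/m})}m=\pi(x)-\li(x)+o(\Delta(x)).
\]
Define $a$ by means of $\Pi$. In Case 1, properties \ref{B} and \ref{C} follow from \eqref{eq:Esign} and \eqref{eq:Emean}. In Case 2 we have $a=s\omega+o(\omega)$. Both arguments then go through as before.
\end{proof}

\appendix

\section{Evaluating the function $R$}\label{app:R}

If $\omega(w)=w^{-\gamma}$ for large $w$, with $\gamma>1$, then the substitution $u=v/w$ gives $r(v)\sim v^{1-\gamma}\int_0^\infty u^{\gamma-2}D(u-1)\dif u$.

To prove \eqref{eq:Rexplicit}, let $\omega(w)=\exp(-cw^\alpha)$ for large $w$, and put
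\[
X\coloneqq\log v+\log_2v+\kappa,\qquad w_0\coloneqq\Bigl(\frac{vX}{c(\alpha+1)}\Bigr)^{\frac1{\alpha+1}}.
\]
Let $w=tw_0$ with $1/C\le t\le C$, where $C$ is a large constant, and let $u=v/w$. The definition of $\kappa$ gives
\[
\log u+\log_2u-1=\frac\alpha{\alpha+1}X-\log t+o(1).
\]
Since $v/w_0=(\alpha+1)cw_0^\alpha/X$, it follows from \eqref{eq:Dasymp} that
\[
-\log\bigl(\omega(w)D(u-1)\bigr)=cw_0^\alpha\Bigl(t^\alpha+\frac\alpha t-\frac{(\alpha+1)\log t+o(1)}{tX}\Bigr).
\]
The function $t^\alpha+\alpha/t$ has its unique minimum $\alpha+1$ at $t=1$, and this minimum is nondegenerate. So the expression in the large parentheses is at least $\alpha+1+o(1/X)$ throughout the range, and it equals $\alpha+1+o(1/X)$ for $w_0\le w\le w_0+1$.

The ranges $w<w_0/C$ and $w>Cw_0$ contribute to $r(v)$ at most $\exp(-(\alpha C+o(1))cw_0^\alpha)$ and $\exp(-(C^\alpha+o(1))cw_0^\alpha)$, respectively. Both are negligible for large $C$. As $\log w_0=o(w_0^\alpha/X)$, we conclude that $\log r(v)=-(\alpha+1)cw_0^\alpha(1+o(1/X))$. This is \eqref{eq:Rexplicit}.

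\section{The need for condition \ref{c} in Theorem \ref{th:upper}}\label{app:c}

\begin{proposition}
There are a positive non-decreasing $\Delta$ satisfying \ref{a} and \ref{b}, and a number system satisfying \eqref{eq:P}, such that $N(x)=\rho x+O(R(x))$ holds for no $\rho$.
\end{proposition}
\begin{proof}
Put $n_0=1$ and $\eps_1=1/2$, and for $k\ge1$ put $n_k=\lceil\eps_k^{-4}\rceil$ and $\eps_{k+1}=\eps_kn_k\exp(n_k-n_k^2)$. Define $\Delta(\e^z)=\eps_k\e^z/z$ on $[n_{k-1}^2,n_k]$, and extend this function continuously by constants to $[0,1]$ and to the intervals $[n_k,n_k^2]$. Then $\Delta$ is non-decreasing and satisfies \ref{b}. Since $\eps_{k+1}\le\exp(-n_k^2/2)$, we have $n_k^2\le\log n_{k+1}$ and
\begin{equation}\label{eq:omegatail}
\int_{n_k^2}^\infty\omega\ll\sum_{i>k}\eps_i\log n_i\ll\exp(-n_k^2/4).
\end{equation}
So \ref{a} holds too. We apply Lemma \ref{lem:round} to
\[
F(z)=\Li(\e^z)+\sum_{k\ge1}\int_{[0,z]\cap[n_k/2,n_k]}\Delta(\e^t)\dif t=\Li(\e^z)+O(\Delta(\e^z)).
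\]
The resulting system satisfies \eqref{eq:P}.

Let $n=n_k$ be large, $\beta=(\log n)/(2n)$, and $I=\int_0^n(\e^{\beta z}-1)\dif z/z\sim2\sqrt n/\log n$. By partial summation and \eqref{eq:Emean},
\[
\sum_{p\le\e^n}p^{\beta-1}=\int_0^n\e^{(\beta-1)z}F'(z)\dif z+O(\log n+\eps_k^2I)=I+(1+o(1))\eps_kI\ge I+n^{1/5}.
\]
Let $Z(\beta)=\sum m^{\beta-1}$, where $m$ runs over the integers of the system composed of primes $p\le\e^n$. The Euler product gives $Z(\beta)\ge\exp(I+n^{1/5})$. The terms with $\log m>V\coloneqq n^{7/4}$ contribute at most
\[
\e^{-V/n}Z(\beta+1/n)\le\exp(-n^{3/4}+O(\sqrt n))=o(1).
\]

We claim that $r(v)\ll D(v/n-1)$ for $0\le v\le V$. For the part $w\le n$ of the integral defining $r$, this follows from the monotonicity of $D$. For $w\ge n^2$ it follows from \eqref{eq:omegatail} and \eqref{eq:Dasymp}. For $n\le w\le n^2$ we have $\omega(w)=\omega(n)\e^{n-w}$, while
\[
\frac{D(v/w-1)}{D(v/n-1)}\le\exp\bigl(\lambda(V/n)V(w-n)/n^2\bigr)\le\e^{(w-n)/2}.
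\]
This proves the claim.

Suppose that $N(x)=\rho x+O(R(x))$. Then each value $\e^v$ is taken by $O(\e^vr(v))$ integers. All the integers in $Z(\beta)$ have $\log m\in h_n\Z$, and $h_n\asymp n^{-1/4}$. By \eqref{eq:Laplace},
\[
Z(\beta)\ll1+\frac1{h_n}\int_0^\infty\e^{\beta v}D(v/n-1)\dif v\ll n^2\e^I .
\]
This contradicts the lower bound for $Z(\beta)$.
\end{proof}

\end{document}
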